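\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ep}{\epsilon}
\newcommand{\cL}{\mathcal L}

\begin{document}
\title{\textbf{The second moment of the gaps between primes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erd\H{o}s conjectured that the squares of the gaps between the primes up to $x$ add up to $O(x\log x)$. We prove the unconditional bound $O(x^{6/5+\ep})$. The best exponent known before was $1.23$.
\end{abstract}

\section*{Introduction}
Write $p_1<p_2<\cdots$ for the primes and $d_n=p_{n+1}-p_n$. Cram\'er \cite{C} deduced from the Riemann hypothesis in 1936 that $\sum_{p_n\le x}d_n^2\ll x(\log x)^{3+\ep}$, and Selberg \cite{Se} removed the $\ep$. The true order should be smaller still.

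\begin{conj}[Erd\H{o}s \cite{E}]
We have $\sum_{p_n\le x}d_n^2\ll x\log x$.
\end{conj}

Montgomery and Vaughan \cite{MV} settled the analogue for reduced residues. Aryan \cite{A} extended their theorem to tuples of reduced residues and proposed a corresponding conjecture for tuples of primes. For the primes themselves, Yu \cite{Y} obtained the bound $x^{1+\ep}$ from the Lindel\"of hypothesis. Unconditionally, the estimate
\[
\sum_{p_n\le x}d_n^2\ll x^{\theta+\ep}
\]
was proved by Heath-Brown \cite{HB1} with $\theta=4/3$ and then $\theta=23/18$, by Peck \cite{P} and later Maynard \cite{M} with $\theta=5/4$, and by Stadlmann \cite{St} with $\theta=1.23$. In this paper we reach $\theta=6/5$. The conjecture itself remains open.

\begin{theorem}\label{T1}
For every $\ep>0$,
\[
\sum_{p_n\le x}(p_{n+1}-p_n)^2\ll_\ep x^{6/5+\ep}.
\]
\end{theorem}

For comparison, Heath-Brown \cite{HBs} obtained the exponent $7/6$ in the same problem for $x^\ep$-smooth numbers, which can be factored at will. Theorem \ref{T1} comes from a statement about short intervals.

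\begin{theorem}\label{T2}
Let $\ep>0$ and $1\le h\le x^{1/2}$. Then
\[
\pi(y+h)-\pi(y)\ge \frac{h}{200\log x}
\]
for all $y\in[x,2x]$ outside a set of measure $O_\ep(x^{6/5+\ep}/h)$.
\end{theorem}

Exceptional sets of this kind are studied by Gafni and Tao \cite{GT}, and J\"arviniemi \cite{J} has stronger bounds for gaps exceeding $x^{0.45}$. As one application, Theorem \ref{T2} and \cite[Theorem 3.2]{DT} give multiplicative Sidon sets in $[1,n]$ with all gaps $O(n^{3/10+\ep})$, where the exponent in \cite{DT} is $10/33$.

The obstacle at $\theta=5/4$ is a product of four Dirichlet polynomials of length $x^{1/4}$, which Stadlmann avoids with six applications of Harman's sieve. We use a single minorant: the first two terms of Linnik's identity, restricted to integers with no prime factor below about $x^{1/5}$. It leaves at most two long variables. We split the short variables into \emph{primes}, for which better mean value estimates are available. We then group the resulting polynomials according to how much cancellation they show, and not according to their lengths. The other ingredients are Yu's polynomial \cite{Y} attached to the exceptional set, the mean value methods of Heath-Brown \cite{HB1,HBl,HBs}, and the large values theorems of Guth and Maynard \cite{GM}. No computer calculation is needed.

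\medskip\noindent\emph{Notation.}
The parameter $X$ tends to infinity along a sequence, and $A\lesssim B$ means $A\ll X^{o(1)}B$. A \emph{polynomial of length $N$} is a sum $A(t)=\sum_{n\asymp N}a_nn^{it}$ with $a_n\lesssim1$ and $N\le X^{O(1)}$. It is a \emph{prime polynomial} if $a_n$ is supported on primes. It is a \emph{zeta polynomial} if $a_n=v(n/N)n^{i\xi}$, where $|\xi|\lesssim1$ and $v$ is a fixed smooth function of compact support in $(0,\infty)$.

\section{A large values estimate}
This section bounds the length of a polynomial that is large at the frequencies where an exceptional set has large Fourier coefficients. No one of these bounds is enough for Theorem \ref{T1}, and we combine them in section 2.

The following setting is in force in sections 1 and 2. Fix $s>0$ and $\frac12\le a\le\frac45$. Put $k=\frac45-a\le\frac3{10}$ and let $T=X^{a+o(1)}$. Let $\mathcal Y$ be a $1/T$-separated set of $R=TX^{-k+o(1)}$ points in an interval of length $1$, and put $M(t)=\sum_{y\in\mathcal Y}e^{ity}$. Let $W\subset[X^{1/100},T]$ be $1$-separated, with
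\begin{equation}\label{bad}
|W|=X^{2\alpha+o(1)},\qquad \sum_{t\in W}|M(t)|\gtrsim RX^s .
\end{equation}
Put
\[
\beta=s-\alpha,\qquad d=\tfrac k2-\beta,\qquad \omega=a-2\alpha=\tfrac45-2s-2d .
\]
Then $\omega\ge0$, and $\beta\le\alpha$ because $|M|\le R$. Cauchy's inequality and the large sieve give
\begin{equation}\label{L2}
R^2X^{2\beta}\lesssim\sum_{t\in W}|M(t)|^2\ll RT,
\end{equation}
so $d\ge0$. We also put
\begin{gather*}
b=\tfrac a2-\beta=\tfrac25-2\beta-d,\qquad c=\tfrac{s-d}2,\qquad
\kappa=\min\big(\tfrac25-\tfrac k4,\tfrac4{15}+\tfrac k2\big)<\tfrac4{11},\\
\gamma_1=2s-4\beta+2d,\qquad
\gamma_2=\tfrac15+\tfrac{5s}4-\tfrac{15\beta}4+\tfrac{3d}2,\qquad
\gamma_3=\tfrac25-\tfrac s4-2\beta+\tfrac d4 .
\end{gather*}
A polynomial $A$ of length $N=X^{\lambda+o(1)}$ has \emph{type} $(\lambda,u)$ if $|A(t)|\gtrsim NX^{-u}$ for all $t\in W$. Types add under multiplication, and $u$ may always be increased. The aim of this section is the next lemma.

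\begin{lemma}\label{LV}
Let $A$ have type $(\lambda,u)$, and put $C=\lambda-2u$.
\begin{enumerate}
\item[(a)] If $u<\alpha$, then $C\le\omega$ and $C\le\frac\omega2+u$.
\item[(b)] If $u<\alpha$ and $\lambda>\frac{5\omega}8+\frac{5u}2$, then $\lambda\le10u-5\alpha$. If in addition $u<\frac{3\lambda}{10}$, then
\[
\lambda\le\max\big(4u+\tfrac\omega2-\alpha,\ 3u+\tfrac\omega2-\tfrac\alpha4,\ 6u+\tfrac\omega8-\tfrac{17\alpha}8\big).
\]
\item[(c)] If $A$ is a zeta polynomial, then $C\le\frac\omega2$ and $C\le\frac{a+\omega}6$.
\item[(d)] If $u<\beta$, then $C\le\kappa-2\beta$.
\item[(e)] If $u<c$, then $C\le\max(\gamma_1,\gamma_2,\gamma_3)$.
\item[(f)] Let $A$ be a fixed power of a prime polynomial. If $u<\beta$, then $C\le\max(b-u,2d)$. If $u<c$, then $C\le\max(b-u,\gamma_1)$.
\item[(g)] Let $A$ be a product of two prime polynomials of lengths $\lesssim X^{1/5}$. If $u<\beta$, then $C\le\max(b-u,\frac15-\beta+d)$.
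\end{enumerate}
\end{lemma}

We need some preparation. Let $g$ be the Fourier transform of a finite complex measure carried by an interval of length $O(\Delta)$. After a modulation, $g$ equals its convolution with a Schwartz kernel of width $1/\Delta$. Hence, for fixed $j\ge1$,
\begin{equation}\label{loc}
|g(v)|^j\ll\int|g(v+\xi)|^j\frac{\Delta\,d\xi}{(1+\Delta|\xi|)^{10}} .
\end{equation}
Write $\|g\|=\sup_v\int_v^{v+1}|g|$. By \eqref{loc}, the sum of $|g|^j$ over $\delta$-separated points in an interval of bounded length is $O((\delta^{-1}+\Delta)\|g^j\|)$.

Let $\mu$ be a positive measure of mass $\mu_0$ on an interval of length $O(T)$, and let $\hat\mu(v)=\int e^{itv}d\mu(t)$. The logarithms of reduced fractions $m/n$ with $m,n\asymp U$ are $\gg U^{-2}$ apart, so
\begin{equation}\label{far}
S(U):=\sum_{\substack{m,n\asymp U\\(m,n)=1}}\big|\hat\mu\big(\log\tfrac mn\big)\big|\ll(U^2+T)\|\hat\mu\| .
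\end{equation}
Put $\Sigma(N)=(N\mu_0)^{-1}\sum_{m,n\asymp N}|\hat\mu(\log\frac mn)|$. For $A$ of length $N$, expanding the square and sorting by $(m,n)$ gives
\begin{equation}\label{gcd}
\int|A|^2d\mu\lesssim N\mu_0\Sigma(N)\lesssim\max_{U\ll N}\frac NUS(U).
\end{equation}

\begin{lemma}\label{MVT}
\emph{(i)} If $A$ has length $N$ and is a fixed power of a prime polynomial, then
\[
\int|A|^2d\mu\lesssim N\mu_0+(N^2+T)\|\hat\mu\| .
\]
\emph{(ii)} Suppose that $\hat\mu\ge0$ and $\|\hat\mu\|\ll\mu_0/K$, where $K\gg1$. Put $L(K)=1+T^{1/2}K^{-3/4}$. Then
\[
\Sigma(N)^2\lesssim\Sigma(N^2)\qquad\text{and}\qquad \Sigma(N)\lesssim N/K+L(K).
\]
\end{lemma}

\begin{remark}
Part (ii) is a common form of two theorems of Heath-Brown, \cite{HBl} and \cite[Theorem 4(iii)]{HBs}, and we follow his idea. Part (i) extends \cite[Theorem 4(iv)]{HBs} to general measures. Lemma \ref{LV}(e) refines the energy bound of \cite[part II]{HB1} in the manner of \cite[section 11]{GM}.
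\end{remark}

\begin{proof}
(i) Let $A=P^j$, where $P$ has length $N_1$. Let $D(t)$ be the part of the expansion of $|P(t)|^{2j}$ in which the $2j$ primes are distinct; it is real. Apply inclusion--exclusion to the ways in which the primes can coincide. Each term other than $|P|^{2j}$ is a product of $\ell\ge1$ sums of size $\lesssim N_1$ and at most $2j-2\ell$ copies of $P$ or $\bar P$. Thus
\[
\big||P|^{2j}-D\big|\lesssim\sum_{\ell=1}^jN_1^\ell(1+|P|)^{2j-2\ell},
\]
and Young's inequality gives $|P|^{2j}\le2D+X^{o(1)}N$. Since $|\int D\,d\mu|\lesssim S(N)$, the claim follows from \eqref{far}.

(ii) Here $N\mu_0\Sigma(N)=\int|\sum_{n\asymp N}n^{it}|^2d\mu$, so the first claim follows from Cauchy's inequality and the divisor bound. Put $L=L(K)$, $U_0=T^{1/2}K^{-1/4}$ and $\Sigma^*=\max_{U\le U_0}\Sigma(U)$. Using \eqref{far} in \eqref{gcd} for $U\ge U_0$, we get
\[
\Sigma(N)\lesssim N/K+L+\Sigma^* .
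\]
As $U_0^2/K\le L^2$, the first claim now gives $(\Sigma^*)^2\lesssim L^2+\Sigma^*$, with larger constants in the condition $m,n\asymp U$ on the right. Iterating this $j$ times and ending with the trivial bound $\Sigma^*\ll U_0$, we find $\Sigma^*\lesssim L+U_0^{2^{-j}}$ for every fixed $j$. Hence $\Sigma^*\lesssim L$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LV}]
(a), (b). Suppose that $|A|\ge N^\sigma$ on the $1$-separated set $W\subset[0,T]$. The mean value theorem \cite{Mo}, Huxley's theorem \cite{Hu} and \cite[Theorem 1.1]{GM} state that
\[
|W|\lesssim N^{2-2\sigma}+\min\big(TN^{1-2\sigma},\ TN^{4-6\sigma},\ N^{18/5-4\sigma}+TN^{12/5-4\sigma}\big).
\]
For $T^{5/6}\le N\le T$ and $\sigma\ge\frac7{10}$, \cite[Proposition 12.1]{GM}, with its integer parameter equal to $4$, states that
\begin{equation}\label{GM2}
|W|\lesssim N^{2-2\sigma}+T^{1/2}N^{3-4\sigma}+(TN^{4-6\sigma})^{4/5}+T^{2/19}N^{16(5-6\sigma)/19}.
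\end{equation}
In our case $N^{1-\sigma}=X^{u+o(1)}$, and the term $N^{2-2\sigma}$ can be dropped because $u<\alpha$. This gives (a). Under the hypothesis of (b) the term $TN^{12/5-4\sigma}$ can be dropped too. So $|W|\lesssim N^{18/5-4\sigma}$, which gives $\lambda\le10u-5\alpha$ and $\lambda>\frac{5a}6$. Also $\lambda<a$ by (a), and the rest of (b) is \eqref{GM2}.

(c). By Mellin inversion, for every fixed $j$,
\begin{equation}\label{mel}
\sum_nv(n/N)n^{it}\ll\frac N{(1+|t|)^{j}}+N^{1/2}\int\frac{|\zeta(\frac12+it+i\xi)|}{(1+|\xi|)^{j}}\,d\xi .
\end{equation}
The first term is negligible near $W$. The fourth and twelfth moments of $|\zeta(\frac12+it)|$ over $[0,T]$ are $\lesssim T$ and $\lesssim T^2$ respectively \cite{Mo,HBt}. Hence $2\alpha+2C\le a$ and $2\alpha+6C\le2a$.

(d). Take $d\mu=|M(t)|^2\max(2-|t|/T,0)\,dt$. Then $\hat\mu\ge0$, $\mu_0\asymp RT$ and $\|\hat\mu\|\ll R^2$, so we may take $K=T/R$. By \eqref{L2}, and \eqref{loc} with $\Delta=1$,
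\begin{equation}\label{sp}
R^2N^2X^{2\beta-2u}\lesssim\int|A|^2d\mu .
\end{equation}
By Lemma \ref{MVT}(ii) the right side is $\lesssim R^2(N^2+NX^{2/5-k/4})$. For a second bound we use $\hat\mu\ge0$ to replace $A$ by a sum as in \eqref{mel}, with $v\ge0$. H\"older's inequality, the twelfth moment and the bound $\int_{-2T}^{2T}|M|^{12/5}\ll R^{7/5}T$ then give
\[
\int|A|^2d\mu\lesssim R^2N^2+N(R^{7/5}T)^{5/6}T^{1/3}\lesssim R^2(N^2+NX^{4/15+k/2}).
\]
When $u<\beta$ the term $R^2N^2$ can be dropped from both bounds, and (d) follows.

(g). Keep the same $\mu$, and let $N_1,N_2$ be the two lengths. Expand $|A|^2$ and separate the coprime pairs $m,n$ from those with a common prime. This gives
\[
\int|A|^2d\mu\lesssim(N^2+T)R^2+NRT\big(\Sigma(N_1)+\Sigma(N_2)\big).
\]
Lemma \ref{MVT}(ii) shows that $\Sigma(N_i)^2\lesssim N_i^2/K+L(K)\lesssim X^{2/5-k}$. Now use \eqref{sp}.

(e). Let $E$ count the solutions of $|t_1+t_2-t_3-t_4|\le1$ in $W$, and put $\hat W(v)=\sum_{t\in W}e^{itv}$. The standard mean value bounds are $\|\hat W^2\|\ll|W|$ and $\|\hat W^4\|\ll E$, and they remain true with coefficients of modulus one. By \eqref{bad} we can choose such coefficients so that the resulting sum $g$ has $\sum_{y\in\mathcal Y}g(y)\gtrsim RX^s$. Then $RX^{4s}\lesssim\sum_y|g(y)|^4\ll TE$. Therefore
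\begin{equation}\label{en}
E/|W|\gtrsim X^{4c},\qquad 1\ll Q:=|W|^3/E\lesssim X^{\gamma_1}.
\end{equation}
Sum $|A(t_4)|^2$ over the quadruples and use \eqref{loc}. For some $\xi$ we obtain
\begin{equation}\label{en2}
EN^2X^{-2u}\lesssim\int|A|^2d\mu,\qquad \mu=\sum_{t_1,t_2,t_3\in W}\delta_{t_1+t_2-t_3+\xi}.
\end{equation}
Here $|\hat\mu|=|\hat W|^3$, $\mu_0=|W|^3$ and $\|\hat\mu\|\ll(|W|E)^{1/2}$. The values $U\ge T^{1/2}$ contribute $O(N^2\|\hat\mu\|)$ to \eqref{gcd}, and by \eqref{en} this can be dropped when $u<c$. For $U\le T^{1/2}$ we have $U/K\ll L(K)$. Use Cauchy's inequality, and apply Lemma \ref{MVT}(ii) to the transforms $|\hat W|^2$ and $|\hat W|^4$, with $K=|W|$ and $K=|W|Q$. This gives $S(U)\lesssim U|W|^3L(|W|)^{1/2}L(|W|Q)^{1/2}$. Hence
\[
X^C\lesssim Q+QL_0^{1/2}+Q^{5/8}L_0,\qquad L_0=T^{1/2}|W|^{-3/4}=X^{\frac25-\frac{3s}2+\frac\beta2-d+o(1)} .
\]
The three terms are $\lesssim X^{\gamma_1}$, $X^{\gamma_2}$ and $X^{\gamma_3}$ respectively.

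(f). The first claim follows from \eqref{sp} and Lemma \ref{MVT}(i). It implies the second when $u<\beta$, since $2d\le\gamma_1$. When $\beta\le u<c$, Lemma \ref{MVT}(i) with \eqref{en} and \eqref{en2} gives $C\le\gamma_1$ or $2\lambda-2u\le a-2c\le2b$.
\end{proof}

\section{A combinatorial estimate}
We now show that a product with at most two long factors cannot have saving $X^{-s}$ on $W$ if it is much longer than $X$. Only Lemma \ref{LV} is used, and we refer to its parts as (a)--(g).

\begin{lemma}\label{comb}
Let $0<\ep\le\frac1{30}$. Consider finitely many polynomials, called factors, of types $(\lambda_i,u_i)$ with $\sum u_i=s$. Let $Z$ be a set of at most two factors, all of them zeta polynomials. Suppose that every other factor either is a prime polynomial with $\lambda_i\le\frac15$ or has $\lambda_i\le\ep$. Then
\[
\cL:=\sum\lambda_i\le1+\ep .
\]
\end{lemma}

The proof comes at the end of the section. We call the factors outside $Z$ \emph{small}, and those among them with $\lambda_i\le\ep$ \emph{tiny}. A factor with $u_i=0$ has $\lambda_i=0$, by (a) applied to its powers, and we discard it. The \emph{cost} of a factor is $C_i=\lambda_i-2u_i$. For a multiset $J$ of factors we define $\lambda(J)$, $u(J)$ and $C(J)$ by addition, and Lemma \ref{LV} applies to its product. The inequality $\cL\le1$ says that the total cost is at most
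\[
1-2s=\omega+\tfrac15+2d .
\]
By (c),
\begin{equation}\label{Z}
C(Z)\le\omega,\qquad C(Z)\le\tfrac{a+\omega}3=\tfrac8{15}-\tfrac23(s+\beta+2d).
\end{equation}

\begin{lemma}\label{smallb}
If $\beta<s/3$, then $\cL\le1$.
\end{lemma}

\begin{proof}
Here $\alpha>\frac{2s}3$ and $\omega\le\frac45-2s$. Suppose first that $u(Z)>\frac{2s}3$. By (a) applied to two copies of each small factor, the small factors together cost at most $\min(\frac\omega2,\frac\omega4+\frac s3)$. By \eqref{Z} and $a\le\frac45$, the total cost is at most $\frac65-3s$ and at most $\frac{11}{15}-\frac{5s}6$. The first bound suffices for $s\ge\frac15$, and the second for $s\le\frac15$.

Otherwise let $B\supseteq Z$ be a maximal set of factors with $u(B)\le\frac{2s}3$, and let $I$ be its complement. Then $u(I\setminus\{i\})<\frac s3$ for all $i\in I$. In particular, $|I|\le2$ if every $i\in I$ has $u_i>\frac s6$.

Let $s\ge\frac4{15}$, so that $\omega\le\frac4{15}$. Since $C(B)\le\omega$, it is enough to show that $C(I)\le\frac15$. If some $i\in I$ has $u_i\le\frac s6$, apply (a) to four copies of $i$ and to two copies of $I\setminus\{i\}$. This gives $C(I)\le\frac34\omega\le\frac15$. If not, then $|I|\le2$, and every small factor costs at most $\frac1{10}$. Indeed this is clear if $u_i\ge\frac1{20}$, and otherwise $3C_i\le\omega$ by (a).

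Now let $s\le\frac4{15}$. We claim that a polynomial of type $(\lambda,\theta s)$ with $\frac12\le\theta\le\frac23$ has $\lambda\le\theta$. If $\lambda>\theta$, then (b) shows that $\theta$ is less than one of
\[
\tfrac12+\tfrac52(\theta-\tfrac12)s,\quad \tfrac25+(4\theta-\tfrac53)s,\quad \tfrac25+(3\theta-\tfrac76)s,\quad \tfrac1{10}+(6\theta-\tfrac53)s .
\]
As $s\le\frac4{15}$, the first three are at most $\theta$. So $\theta<\frac1{10}+(6\theta-\frac53)s$, which forces $\theta>\frac{31}{54}$. By (a) we also have $\theta<\frac45-2(1-\theta)s$. Eliminating $s$ between these two inequalities gives $(2\theta-1)(30\theta-17)<0$. Hence $\theta<\frac{17}{30}<\frac{31}{54}$, and this contradiction proves the claim.

Every small factor therefore has $\lambda_i\le u_i/s$. This is trivial if $u_i\ge\frac s5$, and otherwise some multiple of $u_i$ lies in $[\frac s2,\frac{2s}3]$. If $u(B)\ge\frac s2$, then also $\lambda(B)\le u(B)/s$, so $\cL\le1$. If $u(B)<\frac s2$, then $\lambda(B)\le\frac12$ and every $i\in I$ has $u_i>\frac s6$, so $\cL\le\frac12+\frac25$.
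\end{proof}

For the rest of the section we assume that $\beta\ge s/3$. Put $m=\alpha-\beta=s-2\beta\ge0$, and note that $\beta<c$ if and only if $d<m$.

\begin{lemma}\label{ratio}
Every tiny factor has $\lambda_i\le\frac{2u_i}{5\beta}$. Every small factor has $\lambda_i\le\Lambda u_i/\beta$, where
\[
\Lambda=\max\big(\tfrac25,\tfrac9{20}-\beta,\Lambda_0\big),\qquad
\Lambda_0=\min\big(\tfrac35-2\beta-\tfrac{3d}2,\ \tfrac25+\tfrac\beta2+\tfrac{3d}2\big).
\]
\end{lemma}

\begin{proof}
Let $j$ be the largest integer with $ju_i<\beta$. For a tiny factor we may assume $u_i<\frac\beta{12}$. Then $ju_i\ge\frac{11\beta}{12}$, and (d) gives $j\lambda_i\le\kappa<\frac4{11}$, which is enough. For any other small factor we may assume $u_i<\frac\beta2$, so that $ju_i\ge\frac{2\beta}3$. By (d) and (f),
\begin{equation}\label{two}
j\lambda_i\le\tfrac4{15}-\beta+d+2ju_i,\qquad j\lambda_i\le\max(b+ju_i,\ 2d+2ju_i).
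\end{equation}
Divide by $ju_i$ and note that $2\beta+3d=\frac{3k}2-\beta\le\frac9{20}-\beta$.
\end{proof}

\begin{lemma}\label{split}
Let $I$ and $B$ be sets of factors with $u(I)<c$. If $u(B)<\alpha$ or $B=Z$, then $C(I)+C(B)\le1-2s$.
\end{lemma}

\begin{proof}
Both costs are at most $\omega$, which suffices for $s\ge\frac3{10}$. For $s\le\frac3{10}$ we apply (e) to $I$. Since $\beta\ge\frac s3$, we have $\gamma_1,\gamma_2\le\frac15+2d$ and $\gamma_3\le\frac25-\frac{11s}{12}+\frac d4$. The last bound is also at most $\frac15+2d$ if $s\ge\frac14$. If $s\le\frac14$, then (a) or \eqref{Z} gives
\[
C(B)\le\max\big(\tfrac25-\tfrac s3,\ \tfrac8{15}-\tfrac{8s}9\big)-d ,
\]
and so $\gamma_3+C(B)\le\max(\frac45-\frac{5s}4,\frac{14}{15}-\frac{65s}{36})\le1-2s$.
\end{proof}

\begin{lemma}\label{over}
If $u(Z)\ge\alpha$, then $\cL\le1$.
\end{lemma}

\begin{proof}
The set $I$ of small factors has $u(I)\le\beta$. By Lemma \ref{split} we may assume $d\ge m$. If $3m>2\beta$, then (a) gives $C(I)\le\frac\omega2+\beta$. With \eqref{Z} this yields $\cL\le\frac{14}{15}+\frac13(3\beta+m-7d)<1$. If $3m\le2\beta$, then averaging the two terms of $\Lambda_0$ with weights $\frac13,\frac23$ gives $\Lambda_0\le\frac7{15}-\frac\beta3+\frac d2$. So $\Lambda\le\frac7{15}+\frac{d-m}2$. Since $\Lambda\ge2\beta$, Lemma \ref{ratio} and \eqref{Z} give
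\[
\cL\le C(Z)+2(s-u(I))+\Lambda u(I)/\beta\le C(Z)+2\alpha+\Lambda\le\tfrac8{15}-\tfrac43(d-m)+\Lambda\le1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{comb}]
Suppose that $\cL>1+\ep$. By Lemmas \ref{smallb} and \ref{over} we have $\beta\ge\frac s3$ and $u(Z)<\alpha$. Let $B\supseteq Z$ be a maximal set of factors with $u(B)<\alpha$. Its complement $I$ consists of $n$ small factors, and
\begin{equation}\label{min}
u(I\setminus\{i\})\le\beta\quad(i\in I),\qquad (n-1)u(I)\le n\beta .
\end{equation}
Lemma \ref{split} shows that $u(I)\ge c$, so $u(B)\le\frac{s+d}2$. Averaging the two bounds in (a) gives $\lambda(B)\le\frac23\omega+\frac83u(B)\le\frac8{15}$. Hence $n\ge3$. If $\beta<c$, then $I$ has no tiny factor $i$, since Lemma \ref{split} for $I\setminus\{i\}$ and $B$ would give $\cL\le1+\ep$. We now reach a contradiction in each of four cases.

\medskip\noindent\emph{Case 1: $u(B)<\beta$.}
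By (d), $\lambda(B)\le\kappa$. If $n=3$, then $\lambda(I)\le\frac35$. If $n\ge4$, then $\lambda(I)\le\frac43\Lambda\le\max(\frac35,\frac43\Lambda_0)$. Since
\[
\Lambda_0\le\tfrac34\big(\tfrac35-\tfrac{3k}4\big)+\tfrac14\big(\tfrac25+\tfrac{3k}4\big)\le\tfrac34(1-\kappa),
\]
we get $\cL\le1$.

\medskip\noindent\emph{Case 2: $u(B)=\beta$ and $d\ge m$.}
Here $\alpha=u(I)\le\frac{3\beta}2$, so $5\beta\ge2s$. By (a), any multiset with $\beta\le u<\alpha$ has
\begin{equation}\label{hux}
\lambda\le\tfrac25-2s+2\beta+3u .
\end{equation}
If $s\ge\frac15$, then $\beta\ge\frac2{25}$ and $\Lambda_0\le\frac35-s$, so $\Lambda=\frac25$. Thus
\[
\cL\le\tfrac25-2s+5\beta+\tfrac{2\alpha}{5\beta}=1+(5\beta-2s)\big(1-\tfrac1{5\beta}\big)\le1,
\]
because $\beta\le\frac k2<\frac15$.

If $s\le\frac15$, the right side of \eqref{hux} is at most $u/s$: the difference increases with $u$, and at $u=\beta$ it is $(5\beta-2s)(\frac1{5s}-1)\ge0$. So $\lambda(B)\le u(B)/s$, and it is enough to show that $\lambda_i\le u_i/s$ for $i\in I$. This holds if $u_i\ge\frac s5$, and for tiny factors by Lemma \ref{ratio}. Otherwise let $j$ be maximal with $ju_i<\alpha$, so that $ju_i\ge\frac{2\alpha}3\ge\frac s3$. If $ju_i\ge\beta$, use \eqref{hux}. If $ju_i<\beta$, use \eqref{two}: either $j\lambda_i\le2d+2\beta=k<\frac13$, or the mean of the two bounds gives $j\lambda_i\le\frac13-\frac32(\beta-ju_i)$. In both cases $j\lambda_i\le\frac13\le ju_i/s$.

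\medskip\noindent\emph{Case 3: $u(B)=\beta$ and $d<m$.}
Again $5\beta\ge2s$, and now $\beta<c$. Put $g=\frac25(1-2s)$. Parts (a) and (e) apply to $B$ and to each $I\setminus\{i\}$, so the total cost is at most $\frac52\min(\omega,\max_j\gamma_j)$. Hence $\omega>g$ and $\max_j\gamma_j>g$. Since $\gamma_3\le\frac25-\frac{5\beta}2\le g$, the maximum is $\gamma_1$ or $\gamma_2$. If $k\le\frac4{15}$, then $d\le\frac2{15}-\beta$ and $s\le\frac13$, whence $\gamma_1\le\frac4{15}-\frac{2s}5\le g$ and $\gamma_2\le\frac25-\frac{17s}{20}\le g$. So $k>\frac4{15}$, and $\frac{3\beta}2\ge\alpha>\beta+d$ gives $\beta>\frac4{45}$.

Suppose that some $i\in I$ has $u_i<\frac\beta2$. Then (d) gives $C_i\le\frac15-\frac{5\beta}4-\frac d4$. The total cost is at most
\[
\omega+\max(\gamma_1,\gamma_2)+C_i\le\max\big(1-\tfrac{21\beta}4,\ \tfrac65-2s-\tfrac{9\beta}8-\tfrac{3k}8\big)\le1-2s .
\]
Otherwise $n=3$, each $u_i$ equals $\frac\beta2$, and $5\beta=2s$. Part (f), applied to squares, gives $C(I)\le\frac32\max(b-\beta,\gamma_1)$. Now $\omega+\gamma_1=2g$, so $\omega+\frac32\gamma_1=3g-\frac\omega2<1-2s$. Also $\omega+\frac32(b-\beta)\le\frac75-2s-\frac{7k}4<1-2s$. Thus $\cL\le1$.

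\medskip\noindent\emph{Case 4: $u(B)>\beta$.}
Now $u(I)<\alpha$ as well. By Lemma \ref{split}, both $u(B)$ and $u(I)$ lie in $[c,c+d]$. By (a), $\cL\le2\omega+2s$ and $\cL\le\omega+3s$. Hence
\begin{equation}\label{range}
\tfrac15+2d<s<\tfrac3{10}-2d,\qquad d<\tfrac1{40},\qquad \tfrac1{10}<c<\tfrac3{20}.
\end{equation}
By (b), each of $B$ and $I$ satisfies $\lambda\le\frac{5\omega}8+\frac{5u}2$ or $\lambda\le10u-5\alpha$. If both satisfy the first bound, then $\cL\le1$. If both satisfy the second, then $\cL\le10\beta$. If one satisfies each, then $\cL\le\frac12+5\beta+\frac{5d}2$; and on replacing the second bound by (a), also $\cL\le\frac{13}{10}-s-3d$. So either $\beta>\frac1{10}$, or both $2\beta+d>\frac15$ and $s+3d<\frac3{10}$. Either way,
\begin{equation}\label{big}
2\beta+d>\tfrac15,\qquad b<\tfrac15,\qquad 3\beta>s+d .
\end{equation}
As $C(B)\le\omega$, it remains to prove that
\begin{equation}\label{goal}
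C(I)\le\tfrac15+2d .
\end{equation}

We claim that each $i\in I$ satisfies
\[
C_i/u_i\le\max\big(\tfrac2{5c}-2,\ \tfrac3{10c}-1,\ \gamma_1/\beta\big),
\]
where the last term is needed only if $\beta<c$. The first term covers $u_i\ge\frac c2$. By Lemma \ref{ratio} it also covers tiny factors, which occur only if $\beta\ge c$. Otherwise choose $j$ with $\frac{2c}3\le ju_i<c$. By (f), \eqref{range} and \eqref{big}, either $jC_i\le\frac15-ju_i$, or $ju_i\ge\beta$ and $jC_i\le\gamma_1$. This proves the claim.

The first two terms, multiplied by $c+d$, are at most $\frac15+2d$. We may therefore assume that $\beta<c$, so that $I$ consists of prime polynomials, and that
\begin{equation}\label{star}
\gamma_1u(I)/\beta>\tfrac15+2d .
\end{equation}

Let $n\ge4$. Then \eqref{min} and \eqref{star} give $8\beta<4s+d-\frac3{10}$. By \eqref{range} this implies $8\beta+d<3s$, and by \eqref{big} it implies $4s+5d>\frac{11}{10}$. Split $I$ into four nonempty parts $J$. Each has $u(J)\ge u(I)-\beta$, and hence each has $u(J)\le3\beta-2u(I)$. So $u(I)+u(J)\le3\beta-c<\alpha$, and (a) gives $C(I)+C(J)\le\omega$. Summing over $J$, we find $C(I)\le\frac45\omega<\frac15+2d$.

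Let $n=3$, with $u_1\ge u_2\ge u_3$. Then \eqref{min}, \eqref{big} and \eqref{star} give $3s+4d>\frac45$. Also $u_2+u_3\le\frac{s+d}3<\beta$, so (g) applies to the last two factors. Suppose it gives $C_2+C_3\le\frac15-\beta+d$. We have $C_1\le\frac15-\beta$, trivially if $u_1\ge\frac\beta2$ and by (f) otherwise. Then \eqref{goal} follows from \eqref{big}. So suppose that $C_2+C_3\le b-u_2-u_3$, in which case
\[
C(I)\le b-c+\lambda_1-u_1 .
\]
If $2u_1\ge c$, this is less than $\frac25-\frac{3c}2<\frac15+2d$. If $2u_1<c$, then (f) gives $\lambda_1\le\frac b2+u_1$ or $\lambda_1\le\frac{\gamma_1}2+2u_1$. In the first case $C(I)\le\frac{3b}2-c<\frac15$. In the second we average with $\lambda_1\le\frac15$ and obtain
\[
C(I)\le b-c+\tfrac1{10}+\tfrac{\gamma_1}4=\tfrac12-3\beta<\tfrac15+2d .
\]
This proves \eqref{goal}, and with it the lemma.
\end{proof}

\section{Proof of Theorem 0.1}
It remains to produce the situation of Lemma \ref{comb} from a large exceptional set. We do this with a minorant for the primes, prove Theorem \ref{T2}, and deduce Theorem \ref{T1} from it.

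Fix a small $\ep>0$, and put $X=x^{1-\ep}$ and $z=X^{1/5}$. Let $\psi$ be the indicator function of the integers with no prime factor below $z$, and let
\[
f=2\psi-\tfrac12\,\psi*\psi,\qquad\text{that is,}\qquad f(n)=\psi(n)\big(2-\tfrac12\tau(n)\big).
\]
For $x/2\le n\le4x$ the function $f$ is bounded. It equals $1$ at primes and $\frac12$ at squares of primes, and it is at most $0$ elsewhere.

\begin{lemma}\label{mean}
If $\ep$ is small enough, $x$ is large and $x\le y\le3x$, then
\[
\sum_{y<n\le y+x^{0.96}}f(n)\ge\frac{x^{0.96}}{20\log x}.
\]
\end{lemma}

\begin{proof}
The $n$ that are not square-free contribute $O(x/z)$. On products of $r$ distinct primes $\ge z$ we have $f=2-2^{r-1}$, and $r\le5$. We apply to the largest prime factor the prime number theorem in intervals $[Y,Y+Y^\vartheta]$, which holds for $\vartheta>\frac7{12}$ by \cite{Hu}. The number of such products is then $(J_r+o(1))x^{0.96}/\log x$, where
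\[
J_r=\frac1{r!}\int_{\substack{\theta_1+\dots+\theta_r=1\\ \theta_i\ge(1-\ep)/5}}\frac{d\theta_1\cdots d\theta_{r-1}}{\theta_1\cdots\theta_r},\qquad J_1=1 .
\]
These integrals are continuous in $\ep$. At $\ep=0$ we have $J_5=0$ and
\[
J_4\le\frac1{24}\cdot\frac{5^{-3}}{6}\cdot\frac{5^4}2<0.0174,\qquad J_3=\int_2^4\frac{\log(v-1)}v\,dv<0.411 .
\]
The last bound is the midpoint rule with four intervals, the integrand being concave. Hence $1-2J_3-6J_4-14J_5>0.07$.
\end{proof}

Fix a smooth function $V$, supported in $[\frac12,4]$ and equal to $1$ on $[1,3]$. Put $T_0=x^{1/100}$ and
\[
F(t)=\sum_nf(n)V(n/x)n^{-1+it}.
\]

\begin{lemma}\label{near}
There is $\eta>0$ such that the integral of $|F(t)|$ over those $t\in[T_0,x]$ with $|F(t)|>x^{-\eta}$ is $O((\log x)^{-2})$.
\end{lemma}

\begin{proof}
Discard the $n$ that are not square-free, and fix all prime factors of $n$ but the largest. That prime then runs over an interval $(N,N']$ with $z\ll N<N'\ll N$. Let $\rho$ run over the nontrivial zeros of $\zeta$. The truncated explicit formula gives
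\[
\sum_{N<p\le N'}\frac{\log p}{p^{1-it}}\ll\sum_{|\Im\rho|\le2x}\frac{z^{\Re\rho-1}}{1+|t+\Im\rho|}+\frac{\log^2x}{T_0}.
\]
Fix a small $\delta>0$. By partial summation there is $\eta>0$ with $|F(t)|\le\frac12x^{-\eta}+G(t)$, where $G(t)$ is $O(\log x)$ times the part of the sum over zeros with $\Re\rho>1-\delta$. We use the density bound $N(\sigma,x)\ll x^{O((1-\sigma)^{3/2})}(\log x)^{O(1)}$ and the Vinogradov--Korobov bound $1-\Re\rho\gg(\log x)^{-0.7}$; see \cite[chapters 11 and 12]{Mo}. For $\delta$ small enough they give
\[
\int_0^xG(t)\,dt\ll(\log x)^2\sum_{\substack{\Re\rho>1-\delta\\|\Im\rho|\le2x}}z^{\Re\rho-1}\ll\exp\big(-(\log x)^{1/4}\big).
\]
On the set in question $|F|\le2G$, and the lemma follows.
\end{proof}

\begin{lemma}\label{dec}
Up to an error $O(x^{-10})$, the function $xF(t)$ is a sum of $x^{o(1)}$ products $\prod_iA_i(t)$. Each product has $O_\ep(1)$ factors, with bounded coefficients and with lengths $N_i$ such that $\prod N_i\asymp x$. Apart from at most two zeta polynomials, each factor is supported on primes below $z$, or on integers up to $X^\ep$, or on proper prime powers.
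\end{lemma}

\begin{proof}
The Dirichlet series of $f$ is $2\zeta/\zeta_z-\frac12(\zeta/\zeta_z)^2$, where
\[
\zeta_z(w)=\prod_{p<z}(1-p^{-w})^{-1}=\exp\Big(\sum_{j\ge1}L_j(w)\Big),\qquad
L_j(w)=\sum_{\substack{p<z\\2^j\le p^\nu<2^{j+1}}}\frac{p^{-\nu w}}{\nu}.
\]
So $\zeta_z^{\pm1}$ is the sum of the products $\prod_j(\pm L_j)^{r_j}/r_j!$. Only those with $\sum jr_j\le\log_2(4x)$ affect the coefficients up to $4x$. There are $\exp(O(\sqrt{\log x}))$ of these, by the bound for the partition function, and each is supported on $n\le(4x)^2$.

In such a product, $O_\ep(1)$ of the factors $L_j$ have $2^j>X^{\ep/4}$. We split each of them into its primes and its proper prime powers. We collect the remaining factors greedily into $O_\ep(1)$ groups $\prod_jL_j^{r'_j}/r_j'!$ with $\prod_j2^{jr'_j}\le X^{\ep/2}$. This leaves a scalar of modulus at most $1$. Each group is supported on $n\le X^\ep$, and its coefficients lie in $[0,1]$ because they are dominated by those of $\zeta$.

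Split each of the one or two copies of $\zeta$ into sums $\sum_\ell v(\ell/N)\ell^{-w}$, using a smooth dyadic partition of unity with $v$ supported in $[\frac12,2]$. If $2N\ge z$, we keep the sum as it is. If $2N<z$, it is $\zeta_z$ with the weight $v(\ell/N)$ inserted, and we expand $\zeta_z$ as above. To remove the weight, expand it in a Fourier series in $\log\ell$ of period $100\log x$. The coefficients decay faster than any power of the frequency. So, with negligible error, the weight is a combination of $x^{o(1)}$ functions $\ell^{i\xi}$ with $|\xi|\le x^{o(1)}$, and these are completely multiplicative.

Finally, split all factors other than the retained sums into dyadic ranges, and discard the products whose support misses $[x/2,4x]$. Then remove the weight $(x/n)V(n/x)$ by a Fourier series in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We may assume that $h\ge x^{1/5}$. Put
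\[
H=3x/h,\qquad T=Hx^{\ep/10},\qquad R=\lceil T^2X^{-4/5}\rceil ,
\]
so that $Rh\ll x^{6/5+\ep}/h$. Suppose that the exceptional set has measure greater than $2Rh$ for a sequence $x\to\infty$. It then contains $R$ points $y$ at mutual distance at least $h$. Let $\mathcal Y$ consist of the numbers $-\log y$, so that $M(t)=\sum_yy^{-it}$. We pass to subsequences freely so that all exponents converge. Then $T=X^{a+o(1)}$ with $a\ge\frac12$, and $a\le\frac45$ because $R\le T$.

Fix a smooth $g$ supported in $(0,1)$, with $0\le g\le2$ and $\int g=1$. Put $\tilde g(\xi)=\int g(v)e^{-i\xi v}dv$ and
\[
\Phi_H(y)=\sum_nf(n)\frac Hn\,g\Big(H\log\frac ny\Big)=\frac1{2\pi}\int F(t)y^{-it}\tilde g(t/H)\,dt .
\]
The sum is supported in $(y,y+h]$, so $\Phi_H(y)\le(0.03+o(1))/\log x$ at each of our points. With $H_0=T_0^3$, Lemma \ref{mean} gives $\Phi_{H_0}(y)\ge(0.05-o(1))/\log x$. Subtract and sum over $y$. The range $|t|>T$ is negligible. So is the range $|t|<T_0$, where $\tilde g(t/H)-\tilde g(t/H_0)\ll|t|/H_0$. By symmetry in $t$,
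\[
\int_{T_0}^T|M(t)F(t)|\,dt\gg\frac R{\log x}.
\]
By Lemma \ref{near} and the trivial bound $|M|\le R$, we may restrict the integral to $x^{-2}\le|F(t)|\le x^{-\eta}$. A dyadic splitting now gives $s>0$ and a $1$-separated set $W\subset[T_0,T]$ with
\[
|F(t)|=X^{-s+o(1)}\quad(t\in W),\qquad \sum_{t\in W}|M(t)|\gtrsim RX^s .
\]
We may pass to any subset of $W$ that carries a proportion $X^{-o(1)}$ of the last sum. So we may assume that a single product from Lemma \ref{dec} satisfies $|A_i(t)|=N_iX^{-u_i+o(1)}$ throughout $W$, with $\sum u_i\le s$.

A factor supported on proper prime powers is $O(N_i^{1/2})$. We replace it by $O_\ep(1)$ polynomials of lengths at most $X^\ep$, with product of lengths $\asymp N_i$ and with independent random coefficients $\pm1$. For each $t$, the Paley--Zygmund inequality shows that their product is $\gg N_i^{1/2}$ with probability $\gg1$. For some choice of signs this holds on a subset of $W$ carrying a positive proportion of $\sum|M(t)|$, and we pass to that subset.

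After increasing one of the $u_i$ we have $\sum u_i=s$. All the hypotheses of section 1 and of Lemma \ref{comb} now hold, so $\sum\lambda_i\le1+\ep$. But $\prod N_i\asymp x$, so $\sum\lambda_i=1/(1-\ep)>1+\ep$. This contradiction proves Theorem \ref{T2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $1\le h\le x^{1/2}$. If $x\le p_n\le\frac{3x}2$ and $2h<d_n\le4h$, then every $y\in(p_n,p_n+h)$ is exceptional in Theorem \ref{T2}. There are therefore $O(x^{6/5+\ep}/h^2)$ such gaps, and their squares add up to $O(x^{6/5+\ep})$. Summing over geometric progressions of $h$ and $x$ accounts for all gaps with $2<d_n<\sqrt{p_n}$, and the gaps $d_n\le2$ contribute $O(x)$.

For the remaining gaps we use Huxley's bound $d_n\ll p_n^{7/12+\ep}$ \cite{Hu} and Heath-Brown's estimate \cite{HB5}
\[
\sum_{\substack{p_n\le x\\ d_n\ge\sqrt{p_n}}}d_n\ll x^{3/5+\ep}.
\]
Their squares add up to $O(x^{71/60+2\ep})$. Since $\frac{71}{60}<\frac65$ and $\ep$ is arbitrary, the theorem follows.
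\end{proof}

\begin{thebibliography}{99}
\bibitem{A} F. Aryan, The distribution of $k$-tuples of reduced residues. Mathematika 61 (2015), 72--88.
\bibitem{C} H. Cram\'er, On the order of magnitude of the difference between consecutive prime numbers. Acta Arith. 2 (1936), 23--46.
\bibitem{DT} W. van Doorn and Q. Tang, Gaps in multiplicative Sidon sets II. arXiv:2606.07428.
\bibitem{E} P. Erd\H{o}s, The difference of consecutive primes. Duke Math. J. 6 (1940), 438--441.
\bibitem{GT} A. Gafni and T. Tao, On the number of exceptional intervals to the prime number theorem in short intervals. arXiv:2505.24017.
\bibitem{GM} L. Guth and J. Maynard, New large value estimates for Dirichlet polynomials. Ann. of Math. (2) 203 (2026), 623--675; arXiv:2405.20552.
\bibitem{HB1} D. R. Heath-Brown, The differences between consecutive primes, I--III. J. London Math. Soc. (2) 18 (1978), 7--13; 19 (1979), 207--220; 20 (1979), 177--178.
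\bibitem{HBt} D. R. Heath-Brown, The twelfth power moment of the Riemann-function. Quart. J. Math. Oxford (2) 29 (1978), 443--462.
\bibitem{HBl} D. R. Heath-Brown, A large values estimate for Dirichlet polynomials. J. London Math. Soc. (2) 20 (1979), 8--18.
\bibitem{HBs} D. R. Heath-Brown, The differences between consecutive smooth numbers. Acta Arith. 184 (2018), 267--285.
\bibitem{HB5} D. R. Heath-Brown, The differences between consecutive primes, V. Int. Math. Res. Not. (2021), no. 22, 17514--17562.
\bibitem{Hu} M. N. Huxley, On the difference between consecutive primes. Invent. Math. 15 (1972), 164--170.
\bibitem{J} O. J\"arviniemi, On large differences between consecutive primes. arXiv:2212.10965.
\bibitem{M} J. Maynard, On the difference between consecutive primes. arXiv:1201.1787.
\bibitem{Mo} H. L. Montgomery, \emph{Topics in Multiplicative Number Theory}. Lecture Notes in Math. 227, Springer, 1971.
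\bibitem{MV} H. L. Montgomery and R. C. Vaughan, On the distribution of reduced residues. Ann. of Math. (2) 123 (1986), 311--333.
\bibitem{P} A. S. Peck, On the differences between consecutive primes. D.Phil. thesis, Oxford, 1996.
\bibitem{Se} A. Selberg, On the normal density of primes in small intervals, and the difference between consecutive primes. Arch. Math. Naturvid. 47 (1943), 87--105.
\bibitem{St} J. Stadlmann, On the mean square gap between primes. arXiv:2212.10867.
\bibitem{Y} G. Yu, The differences between consecutive primes. Bull. London Math. Soc. 28 (1996), 242--248.
\end{thebibliography}
\end{document}
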